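\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fail}{\textbf{FAIL}}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\Sketch}{\mathsf{Sketch}}
\newcommand{\Trial}{\mathsf{Trial}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}
\title{Truly Perfect $L_p$ Samplers in Nearly Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{truly perfect} $L_p$ sampler reads a stream defining a frequency vector $f\in\mathbb{Z}_{\ge0}^n$ and, conditioned on not failing, returns index $i$ with probability exactly $f_i^p/\sum_j f_j^p$. For insertion-only streams of length $m$, Jayaram, Woodruff, and Zhou (PODS 2022) gave such samplers using $\tilde O(n^{1-1/p})$ bits for $p\ge1$, $\tilde O(m^{1-p})$ bits for $0<p<1$, and $\tilde O(\sqrt n)$ bits for $p=0$. Pettie and Wang (SODA 2025) obtained logarithmic space for $p\le1$ by assuming a random oracle.

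We determine the space complexity of the problem up to polylogarithmic factors for every $p\ge0$. It is $\polylog(n)$ for $0\le p\le2$ and $\tilde\Theta(n^{1-2/p})$ for $p>2$. Our space bounds hold in the worst case, use no random oracle, and extend to sliding windows. For every nondecreasing concave weight function we give a simpler sampler using $O(\log^2n)$ bits. In particular, this answers the question of Jayaram, Woodruff, and Zhou on $F_0$ sampling without a random oracle, up to a logarithmic factor.
\end{abstract}

\section{Introduction}
In the streaming model, an algorithm sees a long sequence of items once and must summarize it in little memory. One of the most useful summaries is a random item, drawn with probability proportional to a function of its frequency. We consider \emph{insertion-only} streams $u_1,u_2,\ldots\in[n]$ of length at most $m=\poly(n)$, and write $f_i$ for the number of occurrences of $i$.

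\begin{definition}[Truly perfect sampler \cite{JWZ22}]
Let $G:\mathbb{Z}_{\ge0}\to\mathbb{R}_{\ge0}$ with $G(0)=0$. A \emph{truly perfect $G$ sampler} with failure probability $\delta$ outputs $\fail$ with probability at most $\delta$ on every nonempty stream. Conditioned on not failing, it outputs each $i\in[n]$ with probability exactly $G(f_i)/\sum_jG(f_j)$.
\end{definition}

The case $G(x)=x^p$ is \emph{$L_p$ sampling}. The case $G(x)=\one[x>0]$, which we regard as $p=0$, is \emph{$F_0$ sampling}. Reservoir sampling \cite{Vit85} solves $p=1$ with $O(\log n)$ bits.

For other exponents, most work allows some error in the output distribution. Samplers with small relative error were given in \cite{MW10,AKO11,JST11}. Jayaram and Woodruff \cite{JW18} constructed \emph{perfect} samplers, whose only error is an additive $1/\poly(n)$, in polylogarithmic space for $0<p\le2$. Later work achieved $\tilde O(n^{1-2/p})$ space for $p>2$ \cite{WXZ25}, fast updates \cite{SWZ25,WZ26}, and smaller space for insertion-only streams \cite{LNSW25}. Approximate samplers for concave functions appear in \cite{CG19}.

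\paragraph{Truly Perfect Sampling.}
An additive error accumulates when a sampler is run many times, and it can reveal information that the target distribution does not. For these reasons Jayaram, Woodruff, and Zhou \cite{JWZ22} asked for samplers with no error at all. They proved that linear space is necessary when arbitrary deletions are allowed. For insertion-only streams, their main $L_p$ sampler uses $\tilde O(n^{1-1/p})$ bits for $p\ge1$. They also gave bounds of $O(m^{1-p}\log n)$ for $0<p<1$ and $O(\sqrt n\log n)$ for $p=0$. They asked for better upper bounds or for lower bounds, and singled out $F_0$ sampling without a random oracle.

Pettie and Wang \cite{PW25} gave truly perfect samplers that use two words and never fail, whenever $G$ is the Laplace exponent of a nonnegative L\'evy process. This class contains $x^p$ for $0\le p\le1$, but no $p>1$. Their samplers need a random oracle, that is, free access to a fully random hash function. To our knowledge, the polynomial bounds of \cite{JWZ22} have remained the best known for $p>1$, and for all $p\neq1$ in the absence of an oracle.

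\paragraph{The Sliding Window Model.}
In the sliding window model \cite{DGIM02}, frequencies are computed from the last $W$ items only. Exactness is more demanding here, since the output distribution must respond to the expiration of each item, although the items cannot be stored. The $L_p$ sampler of \cite{JWZ22} for this model uses $\tilde O(W^{1-1/p})$ bits for $p>1$.

\subsection{Our Contributions}
We show that removing the error costs only polylogarithmic factors in space.

\begin{theorem}\label{thm:main}
Fix $p\ge0$ and let $0<\delta\le\frac12$. In both the insertion-only model and the sliding window model, there is a truly perfect $L_p$ sampler with failure probability $\delta$ that uses
\[n^{\max\{0,\,1-2/p\}}\cdot\polylog(n)\cdot\log\tfrac1\delta\]
bits of space in the worst case and no random oracle. (For $p=0$ the exponent is $0$.)
\end{theorem}

For example, the space for truly perfect $L_2$ sampling drops from $\tilde O(\sqrt n)$ to $\polylog(n)$. For constant $\delta$, Theorem~\ref{thm:main} is optimal up to polylogarithmic factors. Indeed, a standard reduction, recalled in Appendix~\ref{app:lb}, shows that $\Omega(n^{1-2/p})$ bits are necessary for $p>2$.

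\paragraph{$F_0$ Sampling and Concave Functions.}
For $p\le1$ we prove a sharper and more general statement.

\begin{theorem}\label{thm:concave}
Let $G:\mathbb{Z}_{\ge0}\to\mathbb{R}_{\ge0}$ be nondecreasing and concave with $G(0)=0<G(1)$, and let $0<\delta\le\frac12$. There is a truly perfect $G$ sampler with failure probability $\delta$ that uses $O(\log^2n\log\frac1\delta)$ bits on insertion-only streams and $O(\log^3n\log\frac1\delta)$ bits on sliding windows. Both bounds hold in the worst case and without a random oracle.
\end{theorem}

Besides $F_0$ and $L_p$ for $p\le1$, this covers functions such as $\min\{x,T\}$ that lie outside the class of \cite{PW25}.

Our results concern space. We do not match the constant update time of \cite{JWZ22}, and for $p>1$ the exponent of the logarithm is large and has not been optimized.

\subsection{Our Techniques}
\paragraph{Removing Additive Error.}
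It is folklore that a very accurate sampler can be made exact by a rarely executed branch that supplies the missing probability. Ordinarily that branch computes the error by brute force, which a worst-case space bound forbids. Our branch instead guesses an item $i$ before the stream begins. The guess costs only a polynomial factor in probability. It therefore suffices to have an unbiased estimator of the error at $i$ that is \emph{always} smaller than $1/\poly(n)$. The difficulty is that the obvious estimators are only small on average.

We obtain such estimators from a statement about polynomials. Suppose the error is a polynomial of polylogarithmic degree in the biases of a few coins, and is tiny for all conceivable values of those biases. Then a polylogarithmic number of flips gives an unbiased estimator that is always tiny. The same holds if the polynomial is tiny only where some inequalities are satisfied, provided the slack in each inequality is itself the mean of a bounded nonnegative variable that we can generate. We call such inequalities \emph{certified}. The underlying estimate is a quantitative form of the convergence of Bernstein coefficients; compare \cite{PR01}. We manipulate the coins by truncated Bernoulli factories \cite{KO94,NP05}.

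\paragraph{$L_p$ Sampling for $p>1$.}
We follow the outline of Indyk and Woodruff \cite{IW05}: for each frequency scale, subsample the universe and find a heavy item using random signs \cite{AMS99,CCF04}. Two steps are needed to put the resulting error in the above form.

First, a signed counter gives an unbiased estimate of a frequency but is occasionally huge, and clipping it introduces bias. We write this bias as a telescoping sum over dyadic time intervals, in the spirit of multilevel debiasing \cite{RG15}. Each term is estimated with its own hash function, which is normally discarded when the interval ends. The result is a bounded estimator whose mean is the frequency times the bias of an observable coin.

Second, the chance that the subsample containing $i$ is too crowded depends on $i$. We subsample by repeatedly halving an affine subspace of $\mathbb{F}_2^{\log n}$, and we correct this dependence at each step. The symmetry of affine subspaces provides the certified inequalities that the corrections need.

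\paragraph{Concave Functions.}
As in \cite{AMS99,JWZ22}, we sample stream positions and use the telescoping sum of the increments of $G$. We let a sample die as its item recurs, so that the number of live samples tracks $\sum_iG(f_i)$. For $F_0$ this resembles the distinct elements algorithm of \cite{CVM22}. The remaining source of bias is buffer overflow. We generate samples by a Poisson process, and allow a sample to be output only if the \emph{other} samples never filled the buffer. This event has the same probability for every sample. A similar leave-one-out argument underlies priority sampling \cite{DLT07}.

\subsection{Preliminaries}
Logarithms are in base two, $x_+=\max\{x,0\}$, and $\tilde O$ and $\tilde\Theta$ hide $\polylog(n)$ factors. Constants may depend on $p$ and on the exponent in $m=\poly(n)$. By enlarging $n$ and $m$, we assume that both are powers of two, that $m\ge2$, and that $n$ is sufficiently large. For a time interval $J$, let $f_j(J)$ be the number of occurrences of $j$ in $J$. Positions after the current time $t$ are treated as blank.

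Space bounds hold for every outcome of the random choices, and any random value that is used again must be stored. As in \cite{JWZ22}, an algorithm can make a fresh random choice with any real probabilities determined by its state. Some such convention is needed, since the target probabilities may be irrational.

To treat both models together, we let a query specify a time $\sigma\le t$. We write $f=f([1,t])$ and $g=f([\sigma,t])$, and the goal is to sample according to $g$. The insertion-only model is the case $\sigma=1$. An algorithm is \emph{proportional} if for each stream and each $\sigma$ there is a number $C\ge0$ such that it outputs every $i$ with probability $C\cdot G(g_i)$, and otherwise fails.

\begin{fact}\label{fact:repeat}
A mixture of proportional algorithms is proportional. So is the algorithm that runs several of them independently and returns the first output other than $\fail$.
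\end{fact}

For the second claim, note that the probability that all earlier copies fail does not depend on $i$. Thus it suffices to construct proportional algorithms with constant success probability and to repeat them $O(\log\frac1\delta)$ times.

\section{Framework for Removing Additive Error}\label{sec:framework}
Throughout Sections~\ref{sec:framework}--\ref{sec:sw} we fix $p>1$ and set
\[L=\log(nm),\qquad\eta=L^{-4},\qquad K=L^{12}.\]
Let $R$ be the least power of two with $R\ge n^{\max\{0,1-2/p\}}$. A number is \emph{negligible} if its absolute value is $2^{-\Omega(L^2)}$, uniformly over the inputs.

An \emph{experiment} is a one-pass randomized algorithm that uses $RL^{O(1)}$ bits and \emph{is told $i$ and $\sigma$ before the stream begins}. Its value is a real number determined by its final state.

\begin{definition}\label{def:cert}
Let $x$ and $y$ be real functions of the stream, $i$, and $\sigma$.
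\begin{enumerate}
\item We call $x$ a \emph{bias} if it is the mean of an experiment with values in $\{0,1\}$.
\item The inequality $x\ge y$ is \emph{certified} if $x-y$ is the mean of an experiment with values in $[0,L^{O(1)}]$.
\item We write $x\simeq y$ if $x-y$ is the mean of an experiment all of whose values are negligible.
\end{enumerate}
\end{definition}

We will use the following closure properties, which follow by running independent experiments in parallel. Up to $L^{O(1)}$ certified inequalities, or relations $\simeq$, can be added. A relation $\simeq$ can be multiplied by a bias, or by a known number of size at most $\poly(n)$. It can also be averaged over a random parameter of $L^{O(1)}$ bits that is chosen before the stream. Finally, an experiment can count $g_i$ exactly. Hence known numbers may depend on $g_i$, and we may argue by cases according to $g_i$.

The first lemma explains the purpose of the relation $\simeq$.

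\begin{lemma}\label{lem:correct}
Suppose an algorithm $\mathcal A$ uses $RL^{O(1)}$ bits and outputs $i$ with probability $P_i$. Suppose $P_i=0$ when $g_i=0$, and $P_i\simeq Cg_i^p$ when $g_i\ge1$, where $C\ge0$ does not depend on $i$. Then there is a proportional algorithm for $G(x)=x^p$ that uses $RL^{O(1)}$ bits and whose success probability is at least half that of $\mathcal A$.
\end{lemma}
\begin{proof}
Let $\epsilon=1/(2nm^{p+1})$. By hypothesis, there is an experiment whose value $\Delta$ satisfies $\E\Delta=Cg_i^p-P_i$ and $|\Delta|\le\epsilon$ whenever $g_i\ge1$.

With probability $\frac12$, run $\mathcal A$. Otherwise choose $(i,\sigma')\in[n]\times[m]$ uniformly, run the experiment for this pair, and count the occurrences of $i$ from time $\sigma'$ on. At the query, fail unless $\sigma'=\sigma$ and $g_i\ge1$. If both hold, output $i$ with probability $nm(\epsilon g_i^p+\Delta)$. This lies in $[0,1]$ because $1\le g_i\le m$.

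An item with $g_i=0$ is never output. Any other item is output with probability
\[\tfrac12P_i+\tfrac12\left(\epsilon g_i^p+Cg_i^p-P_i\right)=\tfrac12(C+\epsilon)\,g_i^p.\qedhere\]
\end{proof}

\subsection{Estimating Small Polynomials}
\begin{lemma}\label{lem:ustat}
Let $P$ be a polynomial of degree at most $D$, where $D\ge2$, with $|P|\le\epsilon$ on $[0,1]^r$. Let $N=D^4$. There is a function $\Psi$ of $N$ points of $\{0,1\}^r$ such that $|\Psi|\le13\epsilon$ everywhere, and $\E\Psi=P(x)$ whenever the points are i.i.d.\ with mean $x$.
\end{lemma}
\begin{proof}
Replace each monomial $x_{a_1}\cdots x_{a_k}$ of $P$ by $x^{(1)}_{a_1}\cdots x^{(k)}_{a_k}$. This gives a function $\Phi(x^{(1)},\ldots,x^{(D)})$ whose expectation on i.i.d.\ points of mean $x$ is $P(x)$. Let $\Psi(y_1,\ldots,y_N)$ be the average of $\Phi(y_{k_1},\ldots,y_{k_D})$ over all tuples of distinct indices. Then $\Psi$ has the required mean.

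To bound $\Psi$, fix $y_1,\ldots,y_N$ and consider the following polynomial of degree at most $D$:
\[Q(\beta)=\sum_{k\in[N]^D}\Phi(y_{k_1},\ldots,y_{k_D})\prod_{a=1}^D\Big(\frac1N+\beta\cdot|\{b<a:k_b=k_a\}|\Big).\]
For $\beta>0$, the products divided by $\prod_{a=0}^{D-1}(1+a\beta)$ are the probabilities of $D$ draws from a P\'olya urn with $N$ colors. These draws are a mixture of i.i.d.\ sequences, with a Dirichlet mixing distribution. Under an i.i.d.\ law $\mu$ on $[N]$, the mean of $\Phi$ is $P(\sum_k\mu_ky_k)$, which is at most $\epsilon$ in absolute value. Hence $|Q|\le\sqrt e\,\epsilon$ on $[0,D^{-2}]$. The extremal property of the Chebyshev polynomial $T_D$ now gives
\[|Q(-1/N)|\le\sqrt e\,\epsilon\,T_D(1+2/D^2)\le\sqrt e\,\epsilon\,T_D(\cosh(2/D))=\sqrt e\cosh(2)\,\epsilon.\]
At $\beta=-1/N$, every tuple with a repeated index has weight zero. Therefore $Q(-1/N)=\Psi\cdot\prod_{a=0}^{D-1}(1-a/N)$. The last product is at least $\frac12$, and $2\sqrt e\cosh2<13$.
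\end{proof}

\begin{lemma}\label{lem:poly}
Let $x=(x_1,\ldots,x_r)$ be a vector of $O(1)$ biases. Let $\lambda_1,\ldots,\lambda_s$ be $O(1)$ affine functions, with coefficients of size $L^{O(1)}$, such that each inequality $\lambda_k(x)\ge0$ is certified. Let $P$ be a polynomial of degree $L^{O(1)}$ with $|P|\le1$ on $[0,1]^r$. If $P$ is negligible on the \emph{relaxed region}
\[\{y\in[0,1]^r:\lambda_k(y)\ge-\eta\text{ for all }k\},\]
then $P(x)\simeq0$. The coefficients of $P$ and of the $\lambda_k$ may depend on $g_i$.
\end{lemma}
\begin{proof}
Let $\Lambda=L^{O(1)}$ bound the values of the certifying experiments, as well as each $|\lambda_k|$ on the cube. Then $b_k=\lambda_k(x)/\Lambda$ is a bias, by randomized rounding. On $[0,1]^{r+s}$ define
\[P'(y,z)=P(y)\prod_{k=1}^s\bigg(1-\Big(\frac{\lambda_k(y)-\Lambda z_k}{2\Lambda}\Big)^2\bigg)^{\lceil(2\Lambda L/\eta)^2\rceil}.\]
Each factor in the product lies in $[0,1]$. If $\lambda_k(y)<-\eta$, then the $k$th factor is at most $e^{-L^2}$. Thus $P'$ is negligible on the whole cube. It has degree $L^{O(1)}$, and $P'(x,b)=P(x)$ exactly. Run $L^{O(1)}$ independent copies of the experiments for $x$ and $b$, and apply Lemma~\ref{lem:ustat} to $P'$.
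\end{proof}

\subsection{Operations on Coins}
A \emph{factory} is a procedure that flips some given coins $L^{O(1)}$ times, may use its own randomness, and outputs heads or tails. We identify a factory with its probability of heads. This is a polynomial of degree $L^{O(1)}$ in the biases of the coins, and it maps the cube to $[0,1]$. A negligible change in the biases changes it negligibly, so factories can be composed a constant number of times.

\begin{lemma}\label{lem:div}
There is a factory $\Div$ such that $\Div(x,y)\le Kx$ always, and $\Div(x,y)-x/y$ is negligible whenever $y\ge x+\eta$.
\end{lemma}
\begin{proof}
Run a walk on $\mathbb{Z}$ from $0$ for $K$ steps. At each step choose one of the two coins uniformly and flip it. Move up if the $x$-coin shows heads, move down if the $y$-coin shows heads, and otherwise stay. Output heads if the walk reaches $1$. The first claim is a union bound.

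If $y\ge x+\eta$, the infinite walk reaches $1$ with probability $x/y$, by the gambler's ruin formula. By Hoeffding's inequality it is at $1$ after step $k$ with probability at most $e^{-k\eta^2/8}$. The sum of these bounds over $k>K$ is negligible.
\end{proof}

We will split frequencies into scales using a partition of unity. Let $b(\xi)=\Pr[\mathrm{Bin}(K,\xi)\ge3K/32]$, and define
\[\pi(\xi)=\begin{cases}b(\xi)&\text{if }\frac1{16}\le\xi<\frac18,\\1-b(\xi/2)&\text{if }\frac18\le\xi<\frac14,\\0&\text{otherwise.}\end{cases}\]
Since $\pi(\xi)+\pi(2\xi)=1$ on $[\frac1{16},\frac18)$, every power of two $U\ge1$ satisfies
\begin{equation}\label{eq:unity}
\sum_{F\in\{1/2,1,2,4,\ldots,U\}}\pi\Big(\frac{x}{16F}\Big)=1\qquad\text{for }1\le x<2U.
\end{equation}

\begin{lemma}\label{lem:weight}
Let $\zeta=16/L^3$. There is a factory $w(\alpha,v)$ with the following properties, where $z=2v-1$.
\begin{enumerate}
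\item[(i)] $w(\alpha,v)$ is negligible unless $\alpha\ge\frac12$ and $\frac1{30}\le\frac z{\zeta\alpha}\le\frac25$.
\item[(ii)] If $\alpha\ge\frac23$ and $z=\zeta\alpha\xi$ with $\frac1{32}\le\xi\le\frac12$, then $w(\alpha,v)-\pi(\xi)\xi^p$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
The factory outputs heads if three independent tests all pass.

The first test forms empirical estimates $\bar\alpha$ and $\bar z$ from $K$ flips of each coin. It passes if $\bar\alpha\ge0.6$ and $\bar\alpha/24\le\bar z/\zeta\le\bar\alpha/3$. Except with negligible probability both estimates are accurate to within $\eta$, and $\eta/\zeta=1/(16L)$. This proves (i). It also shows that in the setting of (ii), the test passes with all but negligible probability when $\frac1{16}\le\xi\le\frac14$.

Assume the setting of (ii) from now on, and ignore negligible errors. By Lemma~\ref{lem:div}, the coin $1-\Div(1-v,\frac12)$ has bias $z$, since the gap is $z/2\ge\eta$. Then the coin $\Div(z,\zeta\alpha)$ has bias $\xi$, since the gap is $\zeta\alpha(1-\xi)\ge\eta$.

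The second test uses this coin to pass with probability $b(\xi)(1-b(\xi/2))$. This equals $\pi(\xi)$, since $b$ is negligible on $[0,\frac1{16}]$ and $1-b$ is negligible on $[\frac18,1]$.

The third test passes with probability $\xi^p$. It requires $\lfloor p\rfloor$ heads from the $\xi$-coin, and handles $a=p-\lfloor p\rfloor$ by the usual power series method (see \cite{Men19}). We have $1-\xi^a=\sum_{k\ge1}\mu_k(1-\xi)^k$, where $\mu_k=|\binom ak|$ and $\sum_k\mu_k\le1$. With probability $\mu_k$ for each $k\le K$, flip $k$ more coins and reject if all show tails. The truncation error is at most $(1-\xi)^K$, which is negligible.
\end{proof}

\section{Truly Perfect $L_p$ Sampling for $p>1$}\label{sec:lp}
In this section we prove the following theorem. Together with Fact~\ref{fact:repeat}, its case $\sigma=1$ gives Theorem~\ref{thm:main} for insertion-only streams and $p>1$.

\begin{theorem}\label{thm:suffix}
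There is a proportional algorithm for $G(x)=x^p$ that uses $RL^{O(1)}$ bits, learns $\sigma$ only at the query, and succeeds with probability at least $\frac12$ whenever $\|g\|_p\ge\|f\|_p/9$.
\end{theorem}

We identify $[n]$ with $\mathbb{F}_2^\ell$, where $\ell=\log n$.

\subsection{A Bounded Frequency Estimator}\label{sec:sketch}
A \emph{random sign function} is a map $s(x)=(-1)^{\langle a,x\rangle}$, where $x$ is encoded in binary and $a$ is a uniform binary vector. It satisfies $\E[s(x)s(y)]=\one[x=y]$ and takes $O(L)$ bits to store on the domains below.

We use the following independent sign functions. The function $s_0$ is defined on items. For each dyadic interval $I\subseteq[m]$ with $|I|\ge2$, the function $s_I$ is defined on pairs (item, dyadic interval). There is one more function $s_*$ of the latter kind, and we treat $*$ as a second copy of the interval $[m]$. The function $s_I$ is drawn when $I$ begins, so only $O(L)$ functions are in use at any time.

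For a set of items $A$ and a time interval $J$, define
\[Z_0^A(J)=\sum_{j\in A}f_j(J)\,s_0(j),\qquad Z_I^A(J)=\sum_{j\in A}\ \sum_{D\text{ dyadic}}f_j(J\cap D)\,s_I(j,D)\quad\text{for }J\subseteq I.\]
Both are additive in $A$ and in $J$. One update changes $Z_I^A$ by at most $L$. Let $\mathcal E$ consist of the whole universe and the $2\ell$ halves obtained by fixing one bit.

Fix a \emph{scale} $F\ge\frac12$. A set $S$ is \emph{noisy} if some $|Z_I^S(J)|$, or some $|Z_0^{S\cap E}(J)|$ with $E\in\mathcal E$, exceeds $F/(8L)$. Here $J$ ranges over all intervals for which the sum is defined. All our sets have descriptions of $L^{O(1)}$ bits. We can therefore test whether $S$ is noisy in $L^{O(1)}$ bits, by tracking the largest and smallest value of each running sum.

\begin{lemma}\label{lem:noise}
For every set $S$, we have $\Pr[S\text{ is noisy}]\le L^8\sum_{j\in S}\min\{1,f_j^2/F^2\}$.
\end{lemma}
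\begin{proof}
We may assume $f_j\le F$ for all $j\in S$. Every interval is a disjoint union of at most $2L$ dyadic intervals. So if $S$ is noisy, one of the sums exceeds $F/(16L^2)$ in absolute value on a dyadic $J$.

There are at most $L$ dyadic levels and frequencies are nonnegative. Hence
\[\E[Z_I^S(J)^2]\le L\sum_{j\in S}f_j(J)^2\qquad\text{and}\qquad\sum_{J\text{ dyadic}}f_j(J)^2\le Lf_j^2.\]
Each $J$ lies in at most $L$ intervals $I$, and each item lies in at most $L$ members of $\mathcal E$. So the second moments of all the sums on dyadic intervals add up to at most $2L^3\sum_{j\in S}f_j^2$. Markov's inequality and a union bound give probability at most $512L^7\sum_{j\in S}f_j^2/F^2$.
\end{proof}

\begin{lemma}\label{lem:sketch}
There is an algorithm $\Sketch_F(A)$ that uses the above sign functions and $L^{O(1)}$ bits. Given $\sigma$ at the query, it provides a bit $\chi$, a number $V_i$ for any requested $i\in A$, and at most one \emph{candidate} item. These satisfy the following.
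\begin{enumerate}
\item[(a)] A candidate $j$ always has $j\in A$ and $g_j\ge1$.
\item[(b)] For all $i\in A$, we have $|V_i|\le L^3F$ always, and $\E V_i=g_i\,\E\chi$.
\item[(c)] Suppose $i\in A$, $g_i\le8F$, and $A\setminus\{i\}$ is a disjoint union of at most $L$ sets that are not noisy. Then $\chi=1$. If also $g_i\ge F/2$, then $i$ is the candidate.
\end{enumerate}
\end{lemma}
\begin{proof}
Under the hypothesis of (c), the items other than $i$ contribute at most $F/8$ in absolute value to any of the sums $Z_I^A(J)$ and $Z_0^{A\cap E}(J)$. We use this observation twice below.

\emph{The candidate.} Maintain $Z_0^{A\cap E}([1,\tau])$ for all $E\in\mathcal E$. After processing $u_\tau\in A$, check whether, for every bit position, the half containing $u_\tau$ has a strictly larger counter in absolute value than the other half. If so, record $(u_\tau,\tau)$ in place of the previous record. The recorded item is the candidate if its time is at least $\sigma$. This gives (a).

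In (c) with $g_i\ge F/2$, consider any time from the last occurrence of $i$ onward. The halves containing $i$ have counters of absolute value at least $3F/8$, and the others at most $F/8$. So $i$ is recorded at its last occurrence and is never replaced.

\emph{The estimator.} We first describe an estimator that starts at a time $\tau_0\le\sigma$ and treats earlier updates as blank. Let $\clip$ be the projection onto $[-B,B]$, where $B=50LF\ge L$. For $I\ne*$ with halves $I'$ and $I''$, put
\[X_I=\clip Z^A_I(I')+\clip Z^A_I(I'')-\clip Z^A_I(I),\qquad\text{and put}\qquad X_*=\clip Z^A_*([m]).\]
Let $X_I'$ be a copy of $X_I$ computed with an independent sign function. Partition $[\sigma,m]$ into a family $\mathcal C$ of at most $L$ dyadic intervals, and let $\hat s_I(i)=\sum_{D\in\mathcal C}s_I(i,D)$. With $I$ and $J$ ranging over the dyadic intervals of length at least two, excluding $*$, define
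\[\chi=\prod_I\one[X_I=0],\qquad V_i=\chi\,\hat s_*(i)X_*+\sum_I\hat s_I(i)X_I\,\one[X'_I=0]\prod_{J\ne I}\one[X_J=0].\]
At most one term of $V_i$ is nonzero, so $|V_i|\le3LB\le L^3F$. If two of the $X_I$ are nonzero, then $\chi=0$ and every $V_i=0$. Thus among finished intervals we need to remember only the first with $X_I\neq0$, including its sign function, and whether there has been a second.

Let $y(J)=\E[\hat s_I(i)\clip Z_I^A(J)]$, which is the same for every $I\supseteq J$. A single update is never clipped, so $y(\{\tau\})=\one[u_\tau=i,\ \tau\ge\sigma]$. Telescoping over the dyadic tree gives
\[\E[\hat s_*(i)X_*]+\sum_I\E[\hat s_I(i)X_I]=y([m])+\sum_I\big(y(I')+y(I'')-y(I)\big)=\sum_\tau y(\{\tau\})=g_i.\]
By independence, each of these terms appears in $\E V_i$ multiplied by $\prod_J\Pr[X_J=0]=\E\chi$. Hence $\E V_i=g_i\,\E\chi$.

\emph{The starting time.} Divide time into epochs, ending the current epoch $J$ as soon as $|Z_0^A(J)|\ge F$. Start an estimator at the beginning of each epoch, with all estimators sharing the sign functions, and keep the $12$ most recent. At the query, use the oldest one kept. If it starts after $\sigma$, set $\chi=0$ and $V_i=0$ instead. The epochs depend only on $s_0$ and the stream. So (b) holds conditionally on $s_0$, and hence unconditionally.

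In (c), each epoch contains at most $F+1+F/8\le4F$ occurrences of $i$, and each finished epoch contains at least $7F/8$. The oldest estimator either starts at time $1$ or has seen at least $77F/8>g_i$ occurrences of $i$. In both cases it starts no later than $\sigma$. It has seen at most $48F$ occurrences, so all its sums have absolute value at most $48FL+F/8\le B$. Nothing is clipped, so $X_I=0$ for every $I\ne*$, and $\chi=1$.
\end{proof}

\subsection{Subsampling by Affine Subspaces}\label{sec:flats}
A \emph{$k$-flat} is an affine subspace of $\mathbb{F}_2^\ell$ of dimension $k$. In this subsection we fix a scale $F$ and a dimension $0\le d\le\ell$, and let
\[h=\min\{\ell,\ d+\lceil5\log L\rceil\}.\]
We will descend from the whole universe to an $h$-flat, and then sketch a $d$-flat inside it.

Let $H$ be an $r$-flat with $r\ge h$. For $0\le k<d$, let $M_k(H)$ be the probability that a uniform $k$-flat in $H$ is noisy. We measure how crowded $H$ is by
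\[\psi(H)=8\sum_{k<d}M_k(H).\]
A coin of bias $\psi(H)/(8L)$ is obtained by choosing each $k<d$ with probability $1/L$ and testing a uniform $k$-flat. This takes $L^{O(1)}$ bits and requires no knowledge of $i$ or $\sigma$.

When $i\in H$, let $M_k^+(H)$ and $M_k^-(H)$ be the same probability conditioned on the $k$-flat containing $i$ and avoiding $i$, respectively. Both are biases, and
\begin{equation}\label{eq:split}
M_k(H)=2^{k-r}M_k^+(H)+(1-2^{k-r})M_k^-(H).
\end{equation}

Let $\bar\psi$ be $8L$ times the fraction of heads in $K$ flips of the above coin. Define
\[\vartheta_r=1-\frac{r-h}{L^2},\qquad c_r(H)=\E\big[(\vartheta_r-\bar\psi)_+\big].\]
Thus $c_r$ is a factory applied to $\psi/(8L)$. By Jensen's and Hoeffding's inequalities, for every value of $\psi\in[0,8L]$,
\begin{equation}\label{eq:c}
\vartheta_r-\psi\ \le\ c_r\ \le\ (\vartheta_r-\psi+\eta)_++\text{negligible}.
\end{equation}

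For $r>h$ and $i\in H$, let $\tilde c_r(H)=\E[c_{r-1}(H')]$, where $H'$ is a uniform $(r-1)$-flat with $i\in H'\subset H$. A coin with this bias can be prepared before $i$ is known. Split $H$ into a uniform pair of parallel $(r-1)$-flats, run the coin $c_{r-1}$ on both, and later read the one containing $i$.

The next lemma shows how to cancel the dependence on $i$ created by one halving.

\begin{lemma}\label{lem:step}
For $r>h$ and every $r$-flat $H\ni i$, we have $\tilde c_r(H)\,\Div(c_r(H),\tilde c_r(H))\simeq c_r(H)$.
\end{lemma}
\begin{proof}
We omit the argument $H$. Choose $H'\ni i$ as above and a uniform $k$-flat in $H'$. This flat contains $i$ with probability $2^{k-r+1}$. Its distribution is invariant under the affine bijections of $H$ that fix $i$. These act transitively on the $k$-flats containing $i$, and also on those avoiding $i$. Comparing with \eqref{eq:split}, we find that $\tilde\psi=\E[\psi(H')]$ satisfies
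\[\tilde\psi-\psi=8\sum_{k<d}2^{k-r}(M_k^+-M_k^-).\]
The right side is the mean of an experiment of absolute value at most $8\cdot2^{d-r}\le8L^{-5}\le\eta$. So $\psi+\eta\ge\tilde\psi$ is certified. Next, with $\bar\psi$ computed on the random flat $H'$,
\[\tilde c_r-(\vartheta_{r-1}-\tilde\psi)=\E\big[(\bar\psi-\vartheta_{r-1})_+\big],\]
so $\tilde c_r\ge\vartheta_{r-1}-\tilde\psi$ is certified. Adding the two certifies
\[\tilde c_r\ge\vartheta_r-\psi+L^{-2}-\eta.\]

Apply Lemma~\ref{lem:poly} to this inequality and to $P=c_r-\tilde c_r\Div(c_r,\tilde c_r)$, viewed as a polynomial in the two variables $\psi/(8L)$ and $\tilde c_r$. Consider a point of the relaxed region and let $x=\vartheta_r-\psi$. If $x\le-\eta$, then $c_r$ is negligible by \eqref{eq:c}, and so is $\Div(c_r,\tilde c_r)\le Kc_r$. Otherwise $c_r\le x+2\eta$, while $\tilde c_r\ge x+L^{-2}-2\eta\ge c_r+\eta$. In both cases $P$ is negligible by Lemma~\ref{lem:div}.
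\end{proof}

Now let $H\ni i$ be an $h$-flat. Run $\Sketch_F(A)$ on a uniform $d$-flat $A$ with $i\in A\subseteq H$, and define the biases
\[\alpha=\E\chi,\qquad v=\frac12+\frac{\E V_i}{2L^3F},\qquad\gamma=\Pr[\text{the candidate is }i].\]
These coins can also be prepared before $i$ is known. Partition $H$ into parallel $d$-flats with a uniform direction and sketch all of them; there are at most $2L^5$. By Lemma~\ref{lem:sketch}(b),
\begin{equation}\label{eq:identity}
2v-1=\zeta\alpha\xi,\qquad\text{where }\xi=\frac{g_i}{16F}.
\end{equation}

\begin{lemma}\label{lem:base}
For every $h$-flat $H\ni i$,
\[c_h(H)\cdot\gamma\,\Div(\tfrac12,\gamma)\cdot w(\alpha,v)\ \simeq\ \tfrac12\,c_h(H)\,\pi(\xi)\,\xi^p.\]
\end{lemma}
\begin{proof}
We distinguish three cases. In the first two $\pi(\xi)=0$, so it suffices to show $w(\alpha,v)\simeq0$.

\emph{Case $\xi<\frac1{32}$.} Use \eqref{eq:identity} to eliminate $v$. By Lemma~\ref{lem:weight}(i), the resulting polynomial in $\alpha$ is negligible on $[0,1]$. Apply Lemma~\ref{lem:poly} with no inequalities.

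\emph{Case $\xi>\frac12$.} By \eqref{eq:identity}, the inequality $(2v-1)/(\zeta\xi)-\alpha\ge0$ holds with equality, so it is certified by the experiment with value zero. At a point of the relaxed region with $\alpha\ge\frac12$, we have $(2v-1)/(\zeta\alpha)\ge\xi(1-2\eta)>\frac25$. By Lemma~\ref{lem:weight}(i), $w$ is negligible throughout the relaxed region, and Lemma~\ref{lem:poly} applies.

\emph{Case $\frac1{32}\le\xi\le\frac12$, that is, $F/2\le g_i\le8F$.} We claim that the inequalities
\begin{equation}\label{eq:tie}
\psi/4\ge1-\alpha\qquad\text{and}\qquad\psi/4\ge1-\gamma
\end{equation}
are certified, where $\psi=\psi(H)$. Choose a uniform sequence $x_1,\ldots,x_d$ of linearly independent directions of $H$, and let
\[A=i+\mathrm{span}(x_1,\ldots,x_d),\qquad S_k=i+x_{k+1}+\mathrm{span}(x_1,\ldots,x_k)\quad(0\le k<d).\]
Then $A$ is a uniform $d$-flat of $H$ through $i$. The sets $S_k$ partition $A\setminus\{i\}$, and each $S_k$ is a uniform $k$-flat of $H$ avoiding $i$. Run $\Sketch_F(A)$ and, with the same sign functions, count the number $Y$ of noisy sets $S_k$. By Lemma~\ref{lem:sketch}(c), both $Y-(1-\chi)$ and $Y-\one[\text{$i$ is not the candidate}]$ always lie in $[0,L]$. They certify $\sum_kM_k^-\ge1-\alpha$ and $\sum_kM_k^-\ge1-\gamma$. By \eqref{eq:split},
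\[2M_k-M_k^-=2^{k-h+1}M_k^++(1-2^{k-h+1})M_k^-,\]
which is a bias because $k<h$. Summing over $k$ certifies $\psi/4\ge\sum_kM_k^-$, and the claim follows.

Use \eqref{eq:identity} to eliminate $v$. The difference of the two sides in the lemma becomes a polynomial in $\psi/(8L)$, $\alpha$, and $\gamma$, bounded by $1$ on the cube. Consider a point of the relaxed region of \eqref{eq:tie}. If $\psi\ge1+\eta$, then $c_h$ is negligible by \eqref{eq:c}, and so is the difference. Otherwise $\alpha,\gamma\ge\frac34-2\eta\ge\frac23$, and the difference is negligible by Lemmas~\ref{lem:div} and~\ref{lem:weight}(ii). Lemma~\ref{lem:poly} completes the proof.
\end{proof}

\subsection{A Single Trial}
Let $U$ be a power of two in $[L^8,2mL^8]$. It serves as a guess for the norm, and we call it \emph{good} if
\[L^8\|f\|_p\le U<2L^8\|f\|_p.\]
Since $1\le\|f\|_p\le m$, one of the guesses is good. The scales are $F\in\{\frac12,1,2,4,\ldots,U\}$, and there are at most $L$ of them. For scale $F$ let
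\[\rho_F=\frac{(F/U)^p}{RL^{10}},\]
and use Section~\ref{sec:flats} with the least $d\ge0$ such that $2^d\ge\rho_Fn$. Write $c^F$ for the bias $c_\ell(\mathbb{F}_2^\ell)$ at scale $F$, and let $c=\prod_Fc^F$. Note that $c$ does not depend on $i$.

\begin{algorithm}[!htb]
\caption{$\Trial(U)$: one attempt to produce a sample.}\label{alg:trial}
\begin{algorithmic}[1]
\State Choose each scale $F$ with probability $\frac1L\cdot\frac{\rho_Fn}{2^d}$, and $\fail$ with the remaining probability.
\State Let $H_\ell=\mathbb{F}_2^\ell$. For $r=\ell,\ldots,h+1$, let $H_{r-1}$ be a uniform $(r-1)$-flat in $H_r$.
\State Let $A$ be a uniform $d$-flat in $H_h$.
\State During the stream, run $\Sketch_F(A)$ and prepare all coins needed below, using fresh randomness for every flip.
\State At the query, let $i$ be the candidate of $\Sketch_F(A)$, and $\fail$ if there is none.
\State \Return $i$ if coins with the following biases all show heads, and $\fail$ otherwise:
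\Statex\qquad $c^{F'}$ for each scale $F'\neq F$;
\Statex\qquad $a_r=\Div(c_r(H_r),\tilde c_r(H_r))$ for $h<r\le\ell$;
\Statex\qquad $c_h(H_h)$, $\Div(\frac12,\gamma)$, and $w(\alpha,v)$, where $\alpha,v,\gamma$ refer to $H_h$ and $i$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:trial} uses $L^{O(1)}$ bits. Let $q_i$ be the probability that it returns $i$, and let $\Gamma=2(16U)^pRL^{11}$.

\begin{lemma}\label{lem:trial}
If $g_i=0$ then $q_i=0$. If $1\le g_i<2U$ then $q_i\simeq c\,g_i^p/\Gamma$. Moreover, $c\ge\frac1{10}$ when $U$ is good.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:sketch}(a).

Given the scale $F$, we have $i\in A$ with probability $2^d/n$. Conditioned on this event, each $H_{r-1}$ is a uniform $(r-1)$-flat of $H_r$ through $i$, and $A$ is a uniform $d$-flat of $H_h$ through $i$. Taking expectations over this conditioned chain,
\[q_i=\sum_F\frac{\rho_F}L\prod_{F'\ne F}c^{F'}\cdot\E\Big[a_\ell\cdots a_{h+1}\cdot c_h(H_h)\,\gamma\,\Div(\tfrac12,\gamma)\,w(\alpha,v)\Big].\]
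Let $Q_r=\E[a_\ell\cdots a_{r+1}\,c_r(H_r)]$. By Lemma~\ref{lem:base}, the expectation above is $\simeq\frac12Q_h\,\pi(\xi)\xi^p$. Averaging over $H_{r-1}$ and then applying Lemma~\ref{lem:step} gives
\[Q_{r-1}=\E\big[a_\ell\cdots a_{r+1}\cdot a_r\,\tilde c_r(H_r)\big]\simeq Q_r.\]
Thus $Q_h\simeq Q_\ell=c^F$. By \eqref{eq:unity},
\[q_i\simeq\sum_F\frac{c\,\rho_F}{2L}\,\pi\Big(\frac{g_i}{16F}\Big)\Big(\frac{g_i}{16F}\Big)^p=\frac{c\,g_i^p}\Gamma.\]

Finally, let $U$ be good. Then $\sum_j\min\{1,f_j^2/F^2\}\le R(U/F)^p$ for every scale $F$. For $p\le2$ this follows from $\min\{1,x^2\}\le x^p$. For $p>2$ it follows from $\|f\|_2^2\le R\|f\|_p^2$ and $F\le U$. By the choice of $d$ we have $\sum_{k<d}2^k/n\le2\rho_F$, so Lemma~\ref{lem:noise} gives
\[\psi(\mathbb{F}_2^\ell)\le8\cdot2\rho_F\cdot L^8R(U/F)^p=16/L^2\le1/L.\]
By \eqref{eq:c}, $c^F\ge1-2/L$. Hence $c\ge(1-2/L)^L\ge\frac1{10}$.
\end{proof}

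\subsection{The Sampler}
Lemma~\ref{lem:trial} says nothing about items with $g_i\ge2U$, but the sampler must be proportional even when the guess $U$ is too small. One more coin handles these items.

\begin{lemma}\label{lem:guard}
There is a coin that uses $RL^{O(1)}$ bits, needs no advance knowledge of $\sigma$, and whose bias $\kappa$ does not depend on $i$, with the following properties. If $g_i\ge2U$, then $\kappa\simeq0$. If $U$ is good, then $\kappa\ge\frac12$.
\end{lemma}
\begin{proof}
Let $F=U/(2L^3)$. Partition the universe into the $R$ cosets of a uniform linear subspace of size $n/R$, and run $\Sketch_F$ on each coset. Repeat this $K$ times independently. Let $\bar\chi_j$ be the fraction of repetitions in which the coset of $j$ has $\chi=1$. Let $Y$ be the indicator that $\bar\chi_j\ge\frac12$ for all $j\in[n]$. Our coin is the product of $K$ independent copies of $Y$, so $\kappa=(\E Y)^K$.

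Suppose $g_i\ge2U$, and take $V_i$ from the first repetition. By Lemma~\ref{lem:sketch}(b), $|V_i|\le g_i/4$ and $\E V_i=g_i\,\E\bar\chi_i$. Therefore
\[\tfrac12-\E Y=\E\big[2\bar\chi_i-Y\big]+\E\big[\tfrac12-2V_i/g_i\big].\]
Both variables on the right always lie in $[0,2]$, so $\frac12\ge\E Y$ is certified. Lemma~\ref{lem:poly} with $P(y)=y^K$ gives $\kappa\simeq0$.

Suppose $U$ is good, and let $A$ be the coset of an item $j$. We have $g_j\le\|f\|_p\le8F$, and each other item lies in $A$ with probability at most $1/R$. By Lemmas~\ref{lem:sketch}(c) and~\ref{lem:noise},
\[\Pr[\chi=0]\le\Pr[A\setminus\{j\}\text{ is noisy}]\le\frac{L^8\|f\|_2^2}{RF^2}\le\frac{4L^{14}\|f\|_p^2}{U^2}\le\frac4{L^2}.\]
Hoeffding's inequality and a union bound show that $1-\kappa$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suffix}]
For each guess $U$, let $\mathcal A_U$ run the coin of Lemma~\ref{lem:guard} and $R$ copies of $\Trial(U)$, all independently. If the coin shows heads and some trial succeeds, it returns the output of the first successful trial. Otherwise it fails. Put $q=\sum_jq_j$. Then $\mathcal A_U$ outputs $i$ with probability
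\[P_i=\kappa\,\nu R\,q_i,\qquad\text{where }\nu=\frac1R\sum_{k=0}^{R-1}(1-q)^k.\]
The number $\nu$ is a bias: choose $k$ uniformly and check whether $k$ trials all fail.

Let $C=\kappa\nu Rc/\Gamma$, which does not depend on $i$. If $g_i=0$ then $P_i=0$. If $1\le g_i<2U$ then $P_i\simeq Cg_i^p$ by Lemma~\ref{lem:trial}. If $g_i\ge2U$ then $\kappa\simeq0$. In this case $P_i\simeq0\simeq Cg_i^p$, because each is the product of $\kappa$, some biases, and a known number of size at most $\poly(n)$. Thus Lemma~\ref{lem:correct} turns $\mathcal A_U$ into a proportional algorithm, whether or not $U$ is good.

Now let $U$ be good and $\|g\|_p\ge\|f\|_p/9$. Every $g_i$ is less than $2U$, so Lemma~\ref{lem:trial} gives
\[q\ge\frac{\|g\|_p^p}{10\Gamma}-\text{negligible}=\Omega\Big(\frac1{RL^{11+8p}}\Big).\]
Hence $\mathcal A_U$ succeeds with probability $\kappa(1-(1-q)^R)=\Omega(L^{-11-8p})$. Run $O(L^{11+8p})$ corrected copies for each of the $O(L)$ guesses and apply Fact~\ref{fact:repeat}. The total space is $RL^{O(1)}$.
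\end{proof}

\section{Applications in Sliding Windows}\label{sec:sw}
To use Theorem~\ref{thm:suffix} on a window, we need a copy of the sampler that started before the window but has not seen much more mass. The smooth histogram of Braverman and Ostrovsky \cite{BO07} supplies such a starting time. An error in the histogram affects only the success probability, because the sampler is proportional from any starting time.

We use the fact that $\|f\|_p$ can be approximated within a factor of $2$ in one pass, with probability $1-1/\poly(n)$, using $RL^{O(1)}$ bits and no random oracle \cite{AMS99,Ind06,IW05}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for sliding windows and $p>1$]
At every time step, start a norm estimator and an independent copy of the algorithm of Theorem~\ref{thm:suffix}. After each update, clamp the estimates to $[1,m]$ and round them down to powers of two. Whenever two retained starting times have the same rounded estimate, discard everything that started strictly between them. Then each rounded value occurs at most twice, so $O(L)$ copies are retained in the worst case. The times $1$ and $t$ are always retained.

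At a query, let $\sigma=\max\{1,t-W+1\}$, and use the sampler with the latest retained starting time $a\le\sigma$. The choice of $a$ depends only on the norm estimators, so the resulting algorithm is proportional.

With probability at least $\frac12$, all estimates are correct at all times. Assume this. If $a<\sigma$, let $b>\sigma$ be the next retained starting time. Since $b>a+1$, the times $a$ and $b$ had equal rounded estimates at some time $t'\in[b,t]$. Hence $\|f([a,t'])\|_p\le8\|f([b,t'])\|_p$, and
\[\|f([a,t])\|_p\le\|f([a,t'])\|_p+\|f([b,t])\|_p\le9\|f([b,t])\|_p\le9\|g\|_p.\]
The same bound is trivial if $a=\sigma$. So the chosen sampler succeeds with probability at least $\frac12$, and Fact~\ref{fact:repeat} completes the proof.
\end{proof}

\section{$F_0$ Sampling and Concave Functions}\label{sec:concave}
In this section we prove Theorem~\ref{thm:concave}, which contains the remaining cases $0\le p\le1$ of Theorem~\ref{thm:main}. The argument is independent of Sections~\ref{sec:framework}--\ref{sec:sw}. It uses the following form of the Mecke formula.

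\begin{fact}[{\cite[Theorem 4.1]{LP17}}]\label{fact:mecke}
Let $\omega$ be a random multiset on a countable set, in which the multiplicities of the elements $a$ are independent Poisson variables with means $\mu_a$ and $\sum_a\mu_a<\infty$. Let $\omega-a$ denote $\omega$ with one copy of $a$ removed. Then for every nonnegative function $\phi$,
\[\E\sum_{a\in\omega}\phi(a,\omega-a)=\sum_a\mu_a\,\E\,\phi(a,\omega).\]
\end{fact}

Normalize so that $G(1)=1$, and let $\Delta_r=G(r+1)-G(r)$. Then $1=\Delta_0\ge\Delta_1\ge\cdots\ge0$, and $F_G=\sum_iG(g_i)$ lies in $[1,m]$. Set
\[k=\lceil2\ln(2m)\rceil,\qquad\lambda_j=k/2^{j+3}\quad\text{for }0\le j\le\log m.\]
At each time $\tau$ and for each \emph{level} $j$, an independent $\mathrm{Poisson}(\lambda_j)$ number of \emph{particles} is born with label $u_\tau$. Each particle has an independent lifetime $\Lambda\in\{0,1,\ldots,\infty\}$ with $\Pr[\Lambda\ge r]=\Delta_r$. It is \emph{alive} at time $t'\ge\tau$ if its label occurs at most $\Lambda$ times in $(\tau,t']$. Among level-$j$ particles with label $i$ born in $[\sigma,t']$, the expected number alive at time $t'$ is
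\begin{equation}\label{eq:alive}
\lambda_j\sum_{r<f_i([\sigma,t'])}\Delta_r=\lambda_j\,G\big(f_i([\sigma,t'])\big).
\end{equation}

Let $\omega_j$ be the multiset of particles of level at least $j$ born in $[\sigma,t]$. A multiset is \emph{light} if fewer than $k$ of its particles are alive at every time up to $t$. A particle $a\in\omega_j$ of level exactly $j$ is \emph{eligible} if it is alive at time $t$ and $\omega_j-a$ is light.

There are at most $k$ eligible particles. To see this, take one of least level $j$. Removing it makes $\omega_j$ light, and every eligible particle is a live member of $\omega_j$. \emph{The sampler outputs the label of each eligible particle with probability $1/k$, and fails with the remaining probability.}

\begin{lemma}\label{lem:concave}
This sampler is proportional and succeeds with probability at least $\frac1{32}$.
\end{lemma}
\begin{proof}
Apply Fact~\ref{fact:mecke} to the triples (birth time, level, lifetime). By \eqref{eq:alive}, the probability of outputting $i$ is
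\[G(g_i)\cdot\frac1k\sum_j\lambda_j\Pr[\omega_j\text{ is light}].\]
The second factor does not depend on $i$.

Choose $j$ with $2^{j-1}<F_G\le2^j$. By \eqref{eq:alive} and the monotonicity of $G$, the number of live particles of $\omega_j$ at any fixed time is Poisson with mean at most $2\lambda_jF_G\le k/4$. It is at least $k$ with probability at most $e^{(e-1)k/4-k}\le e^{-k/2}\le\frac1{2m}$. So $\omega_j$ is light with probability at least $\frac12$, and the success probability is at least $\lambda_jF_G/(2k)\ge\frac1{32}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
By Lemma~\ref{lem:concave} and Fact~\ref{fact:repeat}, it remains to find the eligible particles in small space. A particle stores its label, level, birth time, and the number of later occurrences of its label. Its lifetime is generated lazily: it survives the $r$th later occurrence with probability $\Delta_r/\Delta_{r-1}$.

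For each level $j$ keep a buffer of capacity $k$. At each update, remove the particles that die, add the newborn particles of level at least $j$, and evict the oldest particles until at most $k$ remain. No more than $k+1$ newborn particles per level need to be generated. Keep two further numbers, both initially $0$:
\begin{itemize}
\item $x_j$, the latest birth time of a particle evicted from buffer $j$;
\item $y_j$, the maximum birth time of the oldest particle in buffer $j$, over all times at which that buffer was full.
\end{itemize}
A particle of level $j$ also records the value that $y_j$ had before the step in which it was born.

If $x_j\ge\sigma$, then $k+1$ particles of $\omega_j$ were once alive together, so no particle of level $j$ is eligible. If $x_j<\sigma$, then the buffer has always contained all live particles of $\omega_j$, and there were never more than $k$ of them. In this case let $a\in\omega_j$ have level $j$ and be alive at time $t$. From the birth of $a$ onward, $\omega_j-a$ has fewer than $k$ live particles. Before that, $\omega_j$ had $k$ live particles exactly when the buffer was full of particles born at time $\sigma$ or later. Therefore $a$ is eligible if and only if its recorded value is less than $\sigma$.

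There are $O(\log n)$ buffers, each holding $O(\log n)$ particles of $O(\log n)$ bits. This gives the sliding window bound. In the insertion-only model $\sigma=1$, so a buffer can be discarded at its first eviction. The remaining buffers are nested and hold at most $k$ distinct particles in total, so $O(\log^2n)$ bits suffice.
\end{proof}

\section{Conclusion}
For every $p\ge0$, truly perfect $L_p$ sampling from insertion-only streams and sliding windows needs only polylogarithmically more space than approximate sampling. The exact power of the logarithm remains open. In particular, we do not know whether $O(\log n)$ bits suffice for $F_0$ sampling without a random oracle. It is also open whether our space bounds can be combined with constant update time.

\appendix
\section{The Lower Bound for $p>2$}\label{app:lb}
We recall the standard reduction from multiparty set disjointness \cite{AMS99,BJKS04}. Each of $k$ players holds a subset of $[n]$. The sets are promised either to be pairwise disjoint, or to share one element and be otherwise disjoint. Distinguishing the two cases with a sufficiently small constant error requires $\Omega(n/k)$ bits of blackboard communication \cite{Gro09}.

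Take $k=\lceil n^{1/p}\rceil$, and suppose an $L_p$ sampler with failure probability $\frac12$ uses $S$ bits. The players feed their sets to it in turn, passing on its state. The last player announces the sample, and two players report whether they hold it. If the sets are disjoint, they never both do. Otherwise the common element has weight $k^p\ge n$, while all other elements together have weight at most $n$. The common element is therefore announced with probability at least $\frac14$. A constant number of repetitions solves the problem, so $kS+\log n=\Omega(n/k)$, and $S=\Omega(n^{1-2/p})$.
\end{document}
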